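\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rmap}{\longrightarrow}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title[The normal form theorem around symplectic leaves]
{A Short Proof of the Normal Form Theorem around Symplectic Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Crainic--M\u{a}rcu\c{t} normal form theorem
around symplectic leaves, and hence of Conn's linearization theorem. It rests
on one equivariant application of the inverse function theorem in a Hilbert
space.
\end{abstract}
\maketitle

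\section*{Introduction}

Let $(M,\pi)$ be a \textbf{Poisson manifold}, with bracket
$\{f,g\}=\pi(df,dg)$ and Hamiltonian vector fields $X_f=\{f,\cdot\}$. The
orbits of these vector fields are the \textbf{symplectic leaves}, and the
symplectic form of a leaf $S$ is determined by
\[\omega_S(X_f,X_g)=\{f,g\}.\]
To the first jet of $\pi$ along $S$ one attaches a principal bundle
$P\rmap S$, the \textbf{Poisson homotopy bundle}, and a first order model for
$\pi$. This paper contains a new proof of the following result of Crainic and
M\u{a}rcu\c{t} \cite{CrMa}, whose case of one-point leaves is Conn's theorem
\cite{Conn}.

\begin{mtheorem}
Let $S$ be a compact symplectic leaf of $(M,\pi)$ whose Poisson homotopy
bundle $P$ is smooth and compact, with $H^2(P;\mathbb{R})=0$. Then $\pi$ and
its first order model are Poisson diffeomorphic around $S$.
\end{mtheorem}

The complete statement is in section \ref{sec-statement}. Here is the idea of
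the proof. The bundle $P$ comes with a Lie algebroid morphism $TP\rmap T^*M$,
invariant under its structure group $G$, and we deform this morphism. The
deformations are governed by a Maurer--Cartan equation on the compact manifold
$P$, whose linear part is built from the ordinary de Rham operator (section
\ref{sec-MC}). Since $H^1(P)=H^2(P)=0$, Kuranishi's method gives one solution
for each small $v\in\g^*$. The point is that these solutions depend
$G$-equivariantly on $v$. Their base maps therefore assemble into a map
\[P\times_G\g^*\supset P\times_GV\rmap M,\]
and this is a tubular neighborhood in which the Lie algebroid $T^*M$ is
already linear (section \ref{sec-Kur}). One formula then produces an invariant
symplectic form on $P\times V$, and the ordinary Moser argument identifies it
with that of the model (section \ref{sec-symp}). We add some remarks on earlier
work.

\medskip
$1.$ {\it The known proofs}. These follow two lines. Conn's proof, and the
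proof of the main theorem given by M\u{a}rcu\c{t} in \cite{Mar}, use the
Nash--Moser method. The proof in \cite{CrMa} extends the approach of Crainic
and Fernandes to Conn's theorem \cite{CF-Conn}. It builds a symplectic
realization out of transversals to a foliation of the Banach manifold of
cotangent paths, deduces integrability, obtains the vanishing of Poisson
cohomology from the Van Est theorem, and runs a Moser argument along a path of
Poisson structures. Fernandes and M\u{a}rcu\c{t} \cite{FM} extend both lines to
Poisson submanifolds.

The proof below uses no smoothing operators, path spaces, groupoids or Poisson
cohomology, and no linearization theorem. Its analytic input is the Hodge
theorem, the inverse function theorem and the basic properties of Sobolev
spaces. No derivatives are lost, because the unknown is not a change of
coordinates on $M$. It is a form on $P$, which is only ever substituted into
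fixed smooth functions, and the new coordinates arise as the parameters of the
solutions. The results of \cite{Mar,FM} that go beyond the main theorem
(rigidity, non-simply connected $P$, Poisson submanifolds) are not treated here.

\medskip
$2.$ {\it Borrowed ideas}. The map $u\mapsto u-hN(u)$ of section \ref{sec-Kur}
and the accompanying use of the Bianchi identity go back to Kuranishi
\cite{Kur}, and the equivariance of such constructions is familiar from gauge
theory \cite{DK}. The closest precedent we know is the work of \v{S}evera and
\v{S}ira\v{n} \cite{SS}, who apply this map to the Maurer--Cartan equation of a
Lie algebroid on simplices, for the purpose of integration. Elliptic methods
were applied to compact leaves in \cite{CF-stab}, and Hodge theory on source
fibers is used in \cite{Mar}. The passage from the linearization of $T^*M$ to
that of $\pi$ is studied in \cite{FM}. Our version of it combines the
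infinitesimal description of multiplicative 2-forms \cite{BCWZ} with the
equivariant uniqueness of coisotropic embeddings \cite{Gotay,GS}; we prove what
we need of both. What we believe to be new is that the equivariant Kuranishi
family on $P$ is itself the linearization.

\section{The setting in more detail}\label{sec-setting}

This section fixes the notation and recalls the objects that enter the
statement. Cohomology has real coefficients. On a symplectic manifold our
conventions read $i_{X_f}\omega=-df$ and $\{f,g\}=X_f(g)$.

\subsection{Lie algebroids}
For a Lie algebroid $A\rmap M$ with anchor $\rho$, let
$\Omega(A)=\Gamma(\wedge A^*)$, with differential $d_A$. A bundle map between
Lie algebroids, over any smooth map, is a \textbf{morphism} if its pull-back
commutes with the differentials (see \cite{Mac} for the basic notions). The
cotangent bundle of $(M,\pi)$ is a Lie algebroid, with anchor
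$\pi^{\sharp}(\alpha)=\pi(\alpha,\cdot)$ and bracket
\begin{equation}\label{eq-bracket}
[\alpha,\beta]=\mathcal{L}_{\pi^{\sharp}\alpha}\beta-i_{\pi^{\sharp}\beta}d\alpha,
\qquad\textrm{so that}\quad [df,dg]=d\{f,g\}.
\end{equation}

A principal (right) $G$-bundle $q:P\rmap S$ has an \textbf{Atiyah algebroid}
$TP/G$, whose sections are the invariant vector fields on $P$. We write $[Z]$
for the class of $Z\in TP$, and $\xi_P$ for the vertical vector field defined
by an element $\xi$ of the Lie algebra $\g$, or by a function
$\xi:P\rmap\g$. For $Z$ invariant,
\begin{equation}\label{eq-vert}
[Z,\xi_P]=(Z\xi)_P .
\end{equation}
If $W$ is a representation of $G$, we let $G$ act on $P\times W$ by
$(p,w)g=(pg,g^{-1}w)$, with quotient $P\times_GW$.

\subsection{The Poisson homotopy bundle and the local model}\label{sec-model}
The Poisson homotopy bundle $P$ at a point $x\in S$ consists of the cotangent
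homotopy classes of cotangent paths issuing from $x$. When smooth, it is a
1-connected principal bundle $q:P\rmap S$, with possibly disconnected structure
group $G$, and
\begin{equation}\label{eq-Atiyah}
TP/G=T^*M|_S
\end{equation}
as Lie algebroids \cite{CF-Lie,CF-Poisson}. This property characterizes $P$,
and the reader may take it as the definition; we use nothing else about $P$.

Let $\theta\in\Omega^1(P,\g)$ be a principal connection and let $\mu$ be the
projection of $P\times\g^*$ onto $\g^*$. The invariant closed 2-form
\[\Omega=q^*\omega_S-d\langle\mu,\theta\rangle\in\Omega^2(P\times\g^*)\]
is symplectic near $P\times\{0\}$. Its bracket on invariant functions is a
Poisson structure on a neighborhood of $S$ in $P\times_G\g^*$. This is the
\textbf{first order model} of $\pi$ around $S$ \cite{Vor,CrMa}.

\subsection{The normal bundle}
Let $S$ be an embedded leaf of a Lie algebroid $A\rmap M$, with normal bundle
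$\nu$. The \textbf{Bott connection} is the flat $A|_S$-connection on $\nu^*$
given by
\[\nabla_{\alpha|_S}(df|_S)=d(\rho(\alpha)f)|_S,\qquad
\alpha\in\Gamma(A),\ \ f\in C^{\infty}(M),\ \ f|_S=0.\]

\begin{lemma}\label{lem-normal}
Assume that $A|_S=TP/G$, with $P$ 1-connected. Then $\nu=P\times_GW$ for a
representation $W$ of $G$, in such a way that
\begin{equation}\label{eq-Bott}
\nabla_{[Z]}\zeta=Z\zeta
\end{equation}
for all invariant vector fields $Z$ and all equivariant $\zeta:P\rmap W^*$. If
$A=T^*M$, one can take $W=\g^*$, where $[p,\xi]\in P\times_G\g$ corresponds to
the conormal vector $[\xi_P(p)]$.
\end{lemma}

\begin{proof}
The Bott connection amounts to an invariant flat connection on $q^*\nu^*$. As
$P$ is 1-connected, this bundle is trivialized by its space of parallel
sections, which we take as $W^*$. If $A=T^*M$, then
$\nu^*=\ker\pi^{\sharp}|_S=P\times_G\g$. For $f|_S=0$ we have $X_f|_S=0$, so
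(\ref{eq-bracket}) shows that $\nabla$ is given by the bracket of $A|_S$. Thus
(\ref{eq-Bott}) is (\ref{eq-vert}).
\end{proof}

\section{The main theorem again, and its version for Lie algebroids}
\label{sec-statement}

In this section we state the two results proved in the rest of the paper.

\begin{mtheorem}[complete version]
Let $S$ be a compact symplectic leaf of a Poisson manifold $(M,\pi)$. Assume
that its Poisson homotopy bundle $P$ is smooth and compact, and that
$H^2(P)=0$. Then, for any principal connection $\theta$, a neighborhood of $S$
in the first order model $P\times_G\g^*$ is mapped onto an open neighborhood of
$S$ in $M$ by a Poisson diffeomorphism which is the identity on $S$.
\end{mtheorem}

Steps 1 and 2 of the proof make no use of the Poisson structure. They establish
the theorem below. Since $P$ is compact, so is $G$; we fix invariant inner
products on $W$ and $\g$, and a \textbf{ball} will mean an open ball around the
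origin. For a ball $V\subset W$, we regard $TP\times V$ as the Lie algebroid of
the foliation of $P\times V$ by the copies of $P$.

\begin{theorem}\label{thm-algebroid}
Let $S$ be a leaf of a Lie algebroid $A\rmap M$ such that $A|_S=TP/G$, where
$P$ is compact, 1-connected and $H^2(P)=0$. Write $\nu=P\times_GW$ as in Lemma
\ref{lem-normal}. Then there exist a ball $V\subset W$ and a $G$-invariant
morphism
\[\Theta:TP\times V\rmap A,\qquad\textrm{covering}\quad\Phi:P\times V\rmap M,\]
such that:
\begin{enumerate}
\item[(a)] $\Theta$ is a fiberwise isomorphism, and $\Theta(Z,0)=[Z]$;
\item[(b)] $\Phi$ descends to an open embedding $P\times_GV\rmap M$ which
induces the identity on $S$ and on $\nu$.
\end{enumerate}
In particular, $A$ is isomorphic around $S$ to its linear model
$(TP\times V)/G$.
\end{theorem}

\begin{remark}
If $S$ is a point, the hypothesis says that $P=G$ is compact and 1-connected
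($H^2(G)=0$ is then automatic). The main theorem becomes Conn's theorem, and
Theorem \ref{thm-algebroid} becomes the linearization theorem for Lie
algebroids conjectured by Weinstein \cite{Wei} and proved by Monnier and Zung
\cite{MZ} with the Nash--Moser method. Neither result is used below.
\end{remark}

\section{Proof of the main theorem; step 1: the Maurer--Cartan equation}
\label{sec-MC}

In this section, in the setting of Theorem \ref{thm-algebroid}, we describe
morphisms $TP\rmap A$ near $Z\mapsto[Z]$ by an equation $du=N(u)$ for
vector-valued forms on $P$.

\subsection{Global coordinates}
Passing to a tubular neighborhood, we assume that $M=\nu=P\times_GW$. To get
rid of all twisting, we pull $A$ back along $\pr:P\times W\rmap M$:
\[B=\{(w,\alpha)\in T(P\times W)\times A:\ d\pr(w)=\rho(\alpha)\}.\]
This is a Lie algebroid over $P\times W$, with anchor $(w,\alpha)\mapsto w$, on
which $G$ acts by automorphisms through the first component. Its invariant
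sections are the pairs $(w,\alpha)$ formed by $\alpha\in\Gamma(A)$ and an
invariant lift $w$ of $\rho(\alpha)$, and their bracket is taken componentwise.
The projections
\[\pr_A:B\rmap A,\qquad\tau:B\rmap T(P\times W)\rmap TP\]
are morphisms; the first is invariant and the second is equivariant.

Since $S$ is a leaf, the anchor of $B$ is tangent to $P\times\{0\}$, and the
elements of $B$ over this submanifold are uniquely of the form
\[b(Z,\xi)=(Z,[Z+\xi_P]),\qquad Z\in TP,\ \ \xi\in\g.\]
Extending and averaging, we find an equivariant $\eta\in\Omega^1(B)\otimes\g$
with $\eta(b(Z,\xi))=\xi$. Let $y:P\times W\rmap W$ be the projection. Over a
small ball $W_0\subset W$, to which we restrict from now on, we obtain an
equivariant vector bundle isomorphism
\begin{equation}\label{eq-triv}
(\tau,y,\eta):B\rmap TP\times W_0\times\g.
\end{equation}
We put $z=(y,\eta)$ and denote its components in linear bases by $z^j$; these
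are the functions $y^i$ and the 1-forms $\eta^k$. By (\ref{eq-triv}), an
element of $\Omega(B)$ is a polynomial in the odd variables $\eta^k$ whose
coefficients are forms on $P$ depending smoothly on $y$. We denote by
$\partial_j$ the (left) partial derivative with respect to $z^j$, and by
$\I\subset\Omega(B)$ the ideal generated by the $z^j$.

\begin{lemma}\label{lem-linear}
There are forms $R_i\in\Omega^2(P,\g)$ such that
\[d_By\equiv0,\qquad d_B\eta\equiv\sum_iy^iR_i\qquad\mod\I^2.\]
\end{lemma}

\begin{proof}
Write $d_By=\gamma(y)+\sum_k\eta^k\gamma_k(y)$, with
$\gamma(y)\in\Omega^1(P,W)$. This form is the $W$-component of the anchor,
hence $\gamma(0)=0$ and $\gamma_k(0)=0$. We must show that $\gamma$ has no
linear term. Given an invariant vector field $Z$ on $P$, consider the section
of $B$ on which $\tau=Z$ and $\eta=0$. It is invariant, so it is a pair
$(w,\alpha)$, with $\alpha|_S=[Z]$ and $w=(Z,\gamma(y)(Z))$. For an equivariant
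$\zeta:P\rmap W^*$, the function $f=\langle\zeta,y\rangle$ descends to $M$,
vanishes on $S$, and has $df|_S=\zeta$. We have
\[\rho(\alpha)f=\langle Z\zeta,y\rangle+\langle\zeta,\gamma(y)(Z)\rangle.\]
By (\ref{eq-Bott}), the part of this function linear in $y$ is
$\langle Z\zeta,y\rangle$. The values of $Z$ and $\zeta$ at a point are
arbitrary, so $\gamma(y)=O(|y|^2)$.

For the second congruence it suffices to show that, over $P\times\{0\}$, the
form $d_B\eta$ is quadratic in $\eta$, i.e.\ that it is annihilated by all
$b(Z,0)$. For $Z,Z'$ invariant and $\xi:P\rmap\g$ equivariant,
(\ref{eq-vert}) gives $[b(Z,0),b(Z',\xi)]=b([Z,Z'],Z\xi)$. Hence
\[d_B\eta\big(b(Z,0),b(Z',\xi)\big)=Z\xi-\eta\big(b([Z,Z'],Z\xi)\big)=0.
\qedhere\]
\end{proof}

\subsection{The equation and its Bianchi identity}
Consider the spaces
\[\E^k=\Omega^k(P,W)\oplus\Omega^{k+1}(P,\g),\]
with the de Rham differential and with the $G$-action $g\cdot u=g\,r_g^*u$,
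where $r_g$ denotes right translation by $g$. Define
\[J:\E^k\rmap\E^{k+1},\qquad J(\phi,a)=\Big(0,\sum_i\phi^i\wedge R_i\Big).\]
An element $u=(\phi,a)\in\E^0$ with $\phi(P)\subset W_0$ determines, via
(\ref{eq-triv}), a bundle map
\[\sigma_u:TP\rmap B,\qquad\sigma_u(Z)=(Z,\phi(p),a(Z)),\quad Z\in T_pP.\]
Thus $\tau\circ\sigma_u=\mathrm{id}$, $\sigma_u^*z=u$ and
$\sigma_0(Z)=b(Z,0)$. We set
\[N(u)=\sigma_u^*(d_Bz)\in\E^1,\qquad F(u)=du-N(u)\in\E^1,\]
and define a linear map $L_u:\E^1\rmap\E^2$ by
\[L_u\chi=\sum_j\chi^j\wedge\sigma_u^*(\partial_jd_Bz).\]
Neither $N$ nor $L$ involves derivatives of $u$: at a point $p$, the value of
$N(u)$ and the coefficients of $L_u$ are smooth functions of $p$ and $u(p)$.
Lemma \ref{lem-linear} gives
\begin{equation}\label{eq-J}
N(0)=0,\qquad N'(0)=J,\qquad L_0=J.
\end{equation}
Since (\ref{eq-triv}) is equivariant and $G$ preserves $d_B$, we also have
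\begin{equation}\label{eq-equiv}
\sigma_{g\cdot u}(Z)=\sigma_u(Zg)g^{-1},\qquad N(g\cdot u)=g\cdot N(u).
\end{equation}

\begin{lemma}\label{lem-Bianchi}
If $F(u)=0$, then $\sigma_u$ is a morphism. For any $u$, we have
\begin{equation}\label{eq-Bianchi}
dN(u)=L_uF(u).
\end{equation}
\end{lemma}

\begin{proof}
We claim that, for all $\lambda\in\Omega(B)$,
\[d\sigma_u^*\lambda-\sigma_u^*d_B\lambda
=\sum_jF(u)^j\wedge\sigma_u^*(\partial_j\lambda).\]
Both sides are derivations of degree one along $\sigma_u^*$, so it is enough to
compare them on generators. On $\tau^*\Omega(P)$ both vanish, because $\tau$ is
a morphism and $\tau\circ\sigma_u=\mathrm{id}$. On the $z^j$ they agree by the
definition of $F$, and then on all functions of $(p,y)$ by the chain rule. The
claim follows, and with it the first assertion. For the second, take
$\lambda=d_Bz$ and use $d_B^2=0$.
\end{proof}

\section{Proof of the main theorem; step 2: the Kuranishi map}\label{sec-Kur}

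In this section we solve the equation $F(u)=0$ equivariantly, and deduce
Theorem \ref{thm-algebroid}. Fix an invariant Riemannian metric on $P$, and
denote by $L^2_m$ the Sobolev spaces, with their invariant norms. We need two
standard facts.
\begin{itemize}
\item {\it Hodge theory} \cite[Ch.~IV]{Wells}. Let $h$ be the composition of
$d^*$ with the Green operator of the Laplacian. It commutes with isometries, is
bounded from $L^2_m$ to $L^2_{m+1}$, and $1-dh-hd$ is the projection onto the
harmonic forms. As $H^1(P)=H^2(P)=0$,
\begin{equation}\label{eq-Hodge}
dh+hd=1\qquad\textrm{on }\Omega^1(P)\textrm{ and on }\Omega^2(P).
\end{equation}
\item {\it Composition} \cite{Pal}. For $m>\frac12\dim P$, $L^2_m$ embeds
continuously in $C^0$, and a smooth fiber-preserving map between open subsets
of vector bundles over $P$ induces a smooth map on $L^2_m$-sections. In
particular, $N$ is smooth from $L^2_m$ to $L^2_m$ on the open set where
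$\phi(P)\subset W_0$.
\end{itemize}
We let $h$ act componentwise on the spaces $\E^k$. From the form of $J$ it is
clear that $(hJ)^2=0$, so the operators $1\pm hJ$ are inverse to each other.

\begin{proposition}\label{prop-family}
There exist a ball $V\subset W$ and solutions $u_v=(\phi_v,a_v)\in\E^0$ of the
equation $F(u)=0$, for $v\in V$, which are smooth on $P\times V$ and satisfy
\[u_0=0,\qquad\frac{d}{dt}\Big|_{t=0}\phi_{tv}=v,\qquad u_{gv}=g\cdot u_v.\]
\end{proposition}

\begin{proof}
Fix $m>\frac12\dim P$. Near the origin of the $L^2_m$-completion of $\E^0$,
consider the smooth equivariant map
\[\kappa(u)=u-hN(u).\]
By (\ref{eq-J}), $\kappa(0)=0$ and $\kappa'(0)=1-hJ$ is invertible. So $\kappa$
maps a small ball, which is $G$-invariant, diffeomorphically onto a
neighborhood of the origin, and the inverse is again equivariant. Viewing
$v\in W$ as a constant function on $P$, we define $u_v=\kappa^{-1}(v,0)$ for
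$v$ in a small ball $V$. In other words,
\begin{equation}\label{eq-fixed}
u_v=(v,0)+hN(u_v).
\end{equation}
Then $u_0=0$ and $u_{gv}=g\cdot u_v$. The derivative of $u_{tv}$ at $t=0$ is
$(1+hJ)(v,0)$, whose first component is $v$.

If $v\mapsto u_v$ is smooth as a map from $V$ to $L^2_l$, with $l\geq m$, then
(\ref{eq-fixed}) shows that it is smooth as a map from $V$ to $L^2_{l+1}$. By
induction and the Sobolev embedding theorem, $u_v(p)$ is smooth in $(p,v)$.

Finally, write $u=u_v$. Using (\ref{eq-fixed}), (\ref{eq-Hodge}) and
(\ref{eq-Bianchi}), in this order, we get
\[F(u)=dhN(u)-N(u)=-h\,dN(u)=-hL_uF(u).\]
As $v\to0$, $u_v$ tends to zero uniformly, hence $1+hL_u$ tends to $1+hJ$ in
the operator norm of $L^2$. After shrinking $V$, the operator $1+hL_u$ is
invertible, and so $F(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-algebroid}]
Define
\[\Theta(Z,v)=\pr_A(\sigma_{u_v}(Z)),\qquad\Phi(p,v)=[p,\phi_v(p)].\]
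By Lemma \ref{lem-Bianchi}, $\Theta(\cdot,v)$ is a morphism for every $v$. The
differential of $TP\times V$ acts for each $v$ separately, so $\Theta$ is a
morphism. It is invariant because, by (\ref{eq-equiv}) and the invariance of
$\pr_A$,
\[\Theta(Z,gv)=\pr_A(\sigma_{g\cdot u_v}(Z))=\pr_A(\sigma_{u_v}(Zg))
=\Theta(Zg,v).\]
Since $u_0=0$, we have $\Theta(Z,0)=[Z]$, which is a fiberwise isomorphism.
Since $\phi_v=v+O(|v|^2)$, the map $[p,v]\mapsto[p,\phi_v(p)]$ induces the
identity on $S$ and on $\nu$. By the compactness of $P$, both (a) and (b) hold
once $V$ is small enough.
\end{proof}

\section{Proof of the main theorem; step 3: the symplectic realization}
\label{sec-symp}

In this section we return to the Poisson manifold, and show that $\Phi$ is a
symplectic realization isomorphic to the one defining the model. By
(\ref{eq-Atiyah}) and Lemma \ref{lem-normal}, Theorem \ref{thm-algebroid}
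applies with $A=T^*M$ and $W=\g^*$. Put $U=\Phi(P\times V)$. For
$f\in C^{\infty}(U)$, let $Y_f$ be the vector field on $P\times V$, tangent to
$P$, for which $\Theta(Y_f)=df\circ\Phi$. These vector fields span
$TP\times V$. As $\Theta$ induces an isomorphism of Lie algebroids
$(TP\times V)/G\cong T^*U$,
\begin{equation}\label{eq-Y}
Y_f(\Phi^*g)=\Phi^*\{f,g\},\qquad[Y_f,Y_g]=Y_{\{f,g\}}.
\end{equation}

\subsection{The closed 2-form}
A form on $P\times V$ has \textbf{type} $(k,l)$ if it has degree $k$ along $P$
and degree $l$ along $V$. The action of $G$ preserves types.

\begin{proposition}\label{prop-form}
There is an invariant closed 2-form $\omega$ on $P\times V$ such that
\begin{equation}\label{eq-omega}
i_Z\omega=-\Phi^*(\Theta(Z))\qquad\textrm{for all }Z\in TP\times V.
\end{equation}
\end{proposition}

\begin{proof}
For $Z,Z'$ tangent to $P$, the expression
$\langle\Theta(Z),d\Phi(Z')\rangle=\pi(\Theta(Z'),\Theta(Z))$ is
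skew-symmetric. Hence there is a unique 2-form $\beta$ which satisfies
(\ref{eq-omega}) and has no component of type $(0,2)$. By uniqueness, $\beta$
is invariant. We have $i_{Y_f}\beta=-d\Phi^*f$, so (\ref{eq-Y}) gives
\[i_{Y_g}i_{Y_f}d\beta=i_{Y_g}\mathcal{L}_{Y_f}\beta
=\mathcal{L}_{Y_f}i_{Y_g}\beta-i_{[Y_f,Y_g]}\beta
=-d\Phi^*\{f,g\}+d\Phi^*\{f,g\}=0.\]
Thus $d\beta$ has no components of type $(3,0)$ or $(2,1)$. It has none of type
$(0,3)$ either, as $\beta$ has none of type $(0,2)$. So $d\beta$ is of type
$(1,2)$.

Let $h$ act on $\Omega(P\times V)$ along $P$, by
$h(\lambda_v\wedge dv^I)=h(\lambda_v)\wedge dv^I$. It commutes with $G$ and
anticommutes with the differential along $V$. Therefore, by (\ref{eq-Hodge}),
$dh+hd=1$ on forms of type $(1,2)$, and $dh\,d\beta=d\beta$. It follows that
\[\omega=\beta-h\,d\beta\]
is closed and invariant. It still satisfies (\ref{eq-omega}), because
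$h\,d\beta$ has type $(0,2)$.
\end{proof}

\subsection{Comparison with the model}
Let $\theta$ be any principal connection. The equivariant substitution
$\mu=-v$ fixes $P\times\{0\}$ and turns the form $\Omega$ of subsection
\ref{sec-model} into
\[\omega_0=q^*\omega_S+d\langle v,\theta\rangle,\]
so we may use $\omega_0$ to describe the model. Put
$\omega_t=\omega_0+t(\omega-\omega_0)$, for $t\in[0,1]$.

\begin{lemma}\label{lem-nondeg}
Each $\omega_t$ pulls back to $q^*\omega_S$ on $P\times\{0\}$, and is
non-degenerate at the points of $P\times\{0\}$.
\end{lemma}

\begin{proof}
We claim that, at a point $(p,0)$,
\begin{equation}\label{eq-zero}
\omega_t(Z,Z')=\omega_S(dq(Z),dq(Z')),\qquad
\omega_t(\xi_P,w)=-\langle\xi,w\rangle,
\end{equation}
for all $Z,Z'\in T_pP$, $\xi\in\g$ and $w\in T_0V=\g^*$. It suffices to check
this for $\omega_0$, where it is immediate, and for $\omega$. By
(\ref{eq-omega}), $i_Z\omega=-\Phi^*[Z]$ at $(p,0)$. The first equation follows
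from $\pi^{\sharp}[Z]=dq(Z)$ and
$i_{\pi^{\sharp}\alpha}\omega_S=-\alpha|_{TS}$. The second holds because
$[\xi_P]$ is the conormal vector $[p,\xi]$, and $\Phi$ induces the identity on
$\nu$.

Now let $(Z,w)$ lie in the kernel of $\omega_t$, and use (\ref{eq-zero}).
Pairing with the vectors $\xi_P$ gives $w=0$. Pairing with $T_pP$ then shows
that $Z=\xi_P$ for some $\xi$, and pairing with $T_0V$ gives $\xi=0$.
\end{proof}

\begin{proof}[End of the proof of the main theorem]
Shrink $V$ so that all the $\omega_t$ are symplectic on $P\times V$. By
(\ref{eq-omega}), $Y_f$ is the Hamiltonian vector field of $\Phi^*f$ with
respect to $\omega$. So, by (\ref{eq-Y}),
\[\Phi:(P\times V,\omega)\rmap(U,\pi)\]
is a Poisson map.

The closed form $\omega-\omega_0$ pulls back to zero on $P\times\{0\}$. Hence,
with $m_s(p,v)=(p,sv)$ and $E$ the Euler vector field of $V$, it has the
primitive
\[\lambda=\int_0^1s^{-1}m_s^*\,i_E(\omega-\omega_0)\,ds,\]
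which is invariant and vanishes at the points of $P\times\{0\}$. The vector
fields $T_t$ defined by $i_{T_t}\omega_t=-\lambda$ are then invariant and
vanish there as well. Since $P$ is compact, their flow $\psi_t$ is defined for
all $t\in[0,1]$ on $P\times V'$, for some smaller ball $V'$. It is equivariant,
fixes $P\times\{0\}$ pointwise, and satisfies
\[\frac{d}{dt}\psi_t^*\omega_t=\psi_t^*(d\,i_{T_t}\omega_t+d\lambda)=0.\]
Thus $\psi_1^*\omega=\omega_0$, and
$\Phi\circ\psi_1:(P\times V',\omega_0)\rmap(M,\pi)$ is an invariant Poisson
map. By part (b) of Theorem \ref{thm-algebroid}, it descends to an open
embedding $P\times_GV'\rmap M$ which is the identity on $S$. This embedding is
Poisson by the definition of the bracket on the model.
\end{proof}

\begin{remark}
The hypothesis $H^2(P)=0$, which cannot be dropped \cite{CrMa}, was used
exactly once: in the equality $dhN(u)-N(u)=-h\,dN(u)$ in the proof of
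Proposition \ref{prop-family}. Without it, the harmonic part of $N(u_v)$
appears in that equality as the obstruction to $F(u_v)=0$.
\end{remark}

\end{document}
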